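\documentclass[12pt]{article}
\parskip=\medskipamount
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\TT{{T\overline{T}}}
\def\cA{{\mathcal A}} \def\cC{{\mathcal C}} \def\cE{{\mathcal E}}
\def\cH{{\mathcal H}} \def\cJ{{\mathcal J}} \def\cN{{\mathcal N}}
\def\cR{{\mathcal R}} \def\Db{{\overline D}} \def\tb{{\bar\theta}}
\newcommand{\topic}[1]{\subsubsection*{\underline{\it #1}}}

\title{\bf Exact Root-$\TT$-Like Flows in Quantum Mechanics
with Any Number of Supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We define a superspace root-$\TT$-like operator for
$(0+1)$-dimensional theories with any number $\cN$ of off-shell
supersymmetries, and solve its flow equation in closed form. The solution
applies to non-degenerate two-derivative seeds at positive energy, and to
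deformations by any function of the energy and flavor charges. It is exact in
the coupling and in the fermions, and with an auxiliary momentum superfield it
obeys the flow equation off-shell. For $\cN=2$ the operator agrees on-shell
with that of Ferko and Gupta, after an improvement of the currents. We show
that the all-orders solution they conjectured for the unimproved flow fails at
second order. As examples we give exact ModMax oscillators with $\cN=1,2,4$,
and oscillators of the same type for every $\cN$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A flow equation specifies a family of theories only implicitly, and much of
its value depends on whether it can be integrated. For bosonic Lagrangians this
is often possible. The $\TT$ deformation \cite{Zam,SZ,CNST} turns free scalars
into the Nambu--Goto string. Its marginal relative, root-$\TT$ \cite{FSST}, has
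a four-dimensional version \cite{BBMM} which turns Maxwell theory into ModMax
electrodynamics \cite{ModMax}. Flows in superspace are harder, because each
step produces fermionic terms with more derivatives, and these feed back into
the currents. Here we overcome this difficulty for classical theories in $0+1$
dimensions.

The one-dimensional root-$\TT$-like flow is
\begin{align}\label{bosflow}
 \partial_\gamma L=\sqrt{E^2-J^2}\,,
\end{align}
where $E$ and $J$ are the energy and angular momentum of the deformed theory.
Garc\'ia and S\'anchez-Isidro \cite{GS} solved it for the planar harmonic
oscillator. The result is the ModMax oscillator,
\begin{align}\label{mmosc}
 L_\gamma=\cosh\gamma\,L_0+\sinh\gamma\,\sqrt{E_0^2-J_0^2}\,.
\end{align}
The Hamiltonian form and quantization of such bosonic flows were studied in
\cite{FGI}, building on the $f(H)$ deformations of \cite{Gross1,Gross2}.

The closest predecessor of this work is the paper of Ferko and Gupta
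\cite{FG}. They extended (\ref{bosflow}) to $SO(N)$-invariant seeds and,
following the treatment of $\TT$-like flows in \cite{EFSS}, proposed an $\cN=2$
superspace operator and an $\cN=1$ analogue. Their operator was matched to
$\sqrt{E^2-J^2}$ with the fermions set to zero. Its flow was solved to first
order in $\gamma$ for the oscillator, and an all-orders solution was
conjectured. Larger $\cN$ was left as an open problem. More recently, an
off-shell flow for four-dimensional $\cN=2$ ModMax has been obtained as a
formal series \cite{Dav}, using an improvement of the supercurrent.

We treat all $\cN$ at once. Let $\cE_a$, $\cH$ and $\cJ$ be the superfields
containing the supercharges, energy and flavor charges of the deformed theory.
We study the flow of the superspace Lagrangian
\begin{align}\label{flow}
 \partial_\gamma\cA=\Delta[\cE]\,f(\cH,\cJ)\,,\qquad
 \Delta[\cE]\equiv\frac{\cE_1\cE_2\cdots\cE_\cN}{\det(D_a\cE_b)}\,.
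\end{align}
The root-$\TT$-like case is $f=\sqrt{\cH^2-\cJ^2}$. Let the seed have action
$S_0$, Hamiltonian $H$, supercharges $Q_a$, flavor charges $J$ and Lagrangian
momenta $\Pi$. We introduce an auxiliary superfield $P$, evaluate all phase
space functions at momentum $P$, and set
\begin{align}\label{action}
 S_F=S_0+\int dt\,d^\cN\theta\;\Delta[Q]
 \left(H-F(H,J)-\tfrac12|P-\Pi|^2\right).
\end{align}
Under the assumptions of Section \ref{sec:seed}, and on the regular
configurations defined in Section \ref{sec:equiv}, we prove the following.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} A local off-shell change of variables turns $S_F$ into the
canonical action with Hamiltonian $F(H,J)$, including all fermionic terms.
\item\label{B} If $F$ solves the ordinary differential equation
$\partial_\gamma F=-f(F,J)$ with $F|_{\gamma=0}=H$, then $S_F$ solves
(\ref{flow}) to all orders in $\gamma$. For an explicit choice of Noether
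currents, no equation of motion is needed.
\item\label{C} Where the Legendre transform of $F$ is non-degenerate, $P$ can
be eliminated in closed form. The resulting action contains only the original
superfields and obeys the flow on-shell.
\item\label{D} The all-orders conjecture of \cite{FG} is false.
\end{enumerate}
For $\cN=2$, the root flow (\ref{flow}) is on-shell that of \cite{FG} with
improved currents. The improvement matters, since the unimproved operator is
not a function of $E$ and $J$ when fermions are present. We do not solve the
unimproved flow.

Several of our tools are known. Evaluating superfields at a Goldstino-valued
$\theta$ is due to Ivanov and Kapustnikov \cite{IK}, and its geometric form is
the Goldstino brane \cite{brane1,brane2}. Composite Goldstini have been used to
build or simplify four-dimensional actions \cite{CFTV,BLST}. Writing an
invariant as the integral of a closed superform is the ectoplasm method
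\cite{ecto}. It is also familiar that any positive Hamiltonian admits
supercharges proportional to $\sqrt H$ times free fermions; see for instance
\cite{KKN}. The new step is to place the Goldstino worldline at the zero locus
of the phase space supercharges. All unwanted fermionic terms then cancel
identically, and the locus does not move along the flow.

Section \ref{sec:seed} describes the seed theories. Section \ref{sec:flows}
proves \ref{A}--\ref{C}, and Section \ref{sec:osc} applies them to oscillators.
Section \ref{sec:concl} lists some open questions. The computation which proves
\ref{D} is in Appendix \ref{app}.

\section{Seed Theories}\label{sec:seed}

\topic{Conventions}

Superspace has real coordinates $(t,\theta^a)$, with $a=1,\dots,\cN$, and
\begin{align}
 D_a=\frac{\partial}{\partial\theta^a}-i\theta^a\partial_t\,,\qquad
 \{D_a,D_b\}=-2i\delta_{ab}\partial_t\,,\qquad
 \int d^\cN\theta\;\theta^1\cdots\theta^\cN=1\,.
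\end{align}
Any local function $Y$ of the component fields is the lowest component of the
superfield $e^{\theta^aD_a}Y$. We use one symbol for both, so that
supersymmetry acts on components as $\delta Y=\epsilon^aD_aY$. Odd derivatives
act from the left, and $\simeq$ denotes on-shell equality.

Fields take values in a Grassmann algebra with an arbitrary finite number of
generators. Positivity and invertibility refer to the body, which is the part
that survives when all generators are set to zero. Actions are compared up to
boundary terms.

\subsection{Assumptions}

The seed is built from off-shell multiplets whose components
$\phi=(x^i,\psi^\alpha,y^r)$ are bosons, fermions and auxiliary fields. Its
action $S_0=\int dt\,L_0$ is supersymmetric,
\begin{align}\label{closed1}
 D_aL_0=\dot k_a\,,
\end{align}
but need not be a full superspace integral. We define the supercharges by
$\delta S_0=i\int dt\,\dot\epsilon^aQ_a$ for
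$\delta\phi=\epsilon^a(t)D_a\phi$, and make three assumptions.

\begin{enumerate}[label=(\Roman*)]
\item\label{I} The Lagrangian has the form
\begin{align}\label{L0}
 L_0=\tfrac12g_{ij}(x)\dot x^i\dot x^j+A_i(x,\psi)\dot x^i-V(x,\psi)
 +\tfrac i2\psi\cdot\dot\psi+\tfrac12y^2\,,
\end{align}
where $g_{ij}$ and the constant quadratic form $y^2$ are non-degenerate. The
variation $D_ax$ depends only on $(x,\psi)$. The variations $D_a\psi$ and
$D_ay$ depend only on $(x,\dot x,\psi,\dot\psi,y)$.

\item\label{II} The charge algebra has no central constants, so that
$D_aQ_b\simeq-2\delta_{ab}H$.

\item\label{III} A compact group $G$ acts on $x$ by point transformations, and
on $\psi$ and $y$ by rotations which may depend on $x$. It preserves $L_0$ and
commutes with $D_a$.
\end{enumerate}

Assumption \ref{I} is the usual local form of an ungauged sigma model with
potentials, magnetic fields and torsion. One reaches it by completing the
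square in the auxiliary fields and using orthonormal frames.

\subsection{Conserved Quantities}

The phase space $M$ has coordinates $z=(x,p,\psi)$, with $\{x^i,p_j\}=\delta^i_j$
and $\{\psi^\alpha,\psi^\beta\}=-i\delta^{\alpha\beta}$. Define
\begin{align}
 \vartheta=p\cdot dx+\tfrac i2\psi\cdot d\psi\,,\qquad
 H=\tfrac12|p-A|^2+V\,,\qquad \Pi_i=g_{ij}\dot x^j+A_i\,,
\end{align}
where $|p|^2=g^{ij}p_ip_j$. For any $p$,
\begin{align}\label{square}
 L_0+H(z)-\tfrac12|p-\Pi|^2
 =p\cdot\dot x+\tfrac i2\psi\cdot\dot\psi+\tfrac12y^2\,.
\end{align}

The Noether procedure gives
\begin{align}\label{noether}
 iQ_a=\Pi\cdot D_ax-\tfrac i2\psi\cdot D_a\psi-k_a\,,\qquad
 D_a\phi\cdot\frac{\delta S_0}{\delta\phi}=-i\dot Q_a\,.
\end{align}
By \ref{I}, the left side of the second equation contains no time derivatives
beyond $\ddot x$ and $\dot\psi$, and no $\dot y$. Hence $Q_a$ depends only on
$(x,\dot x,\psi)$. It is therefore a phase space function $Q_a(z)$ evaluated at
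$p=\Pi$. Comparing coefficients of $\ddot x$ gives
$i\,\partial Q_a/\partial p_i=D_ax^i$. Thus $Q_a$ is affine in $p$, and the
first equation of (\ref{noether}) extends to arbitrary $p$:
\begin{align}\label{key}
 iQ_a(z)=p\cdot D_ax-\tfrac i2\psi\cdot D_a\psi-k_a\,.
\end{align}

On-shell, a Noether charge generates its symmetry, so $D_a\simeq-i\{Q_a,\cdot\}$.
In particular $D_a\Pi\simeq-i\partial_xQ_a$ and
$D_a\psi\simeq-\partial_\psi Q_a$. Assumptions \ref{II} and \ref{III} become
\begin{align}
 \{Q_a,Q_b\}=-2i\delta_{ab}H\,,\qquad \{Q_a,H\}=\{Q_a,J\}=\{H,J\}=0\,,
\end{align}
where $J(z)$ denotes the charges of $G$, including their fermionic parts.

We need one more off-shell identity:
\begin{align}\label{closed2}
 D_ak_b+D_bk_a+2i\delta_{ab}L_0=0\,.
\end{align}
By (\ref{closed1}), the time derivative of the left side vanishes identically.
The left side is thus a constant, which we may compute on-shell. There the
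chain rule gives
$iD_aQ_b\simeq D_a\Pi\cdot D_bx+D_b\Pi\cdot D_ax-iD_a\psi\cdot D_b\psi$.
Solving (\ref{noether}) for $k_a$, we find
\begin{align}
 D_ak_b+D_bk_a\simeq-iD_bQ_a
 -2i\delta_{ab}\left(\Pi\cdot\dot x+\tfrac i2\psi\cdot\dot\psi\right)
 \simeq2i\delta_{ab}H-2i\delta_{ab}(L_0+H)\,,
\end{align}
so the constant is zero.

\section{Supersymmetric Flows}\label{sec:flows}

\subsection{Curves in Superspace}

Consider a curve $\theta^a=\lambda^a(t)$, and write
$\widehat Y(t)=Y(t,\lambda(t))$ for the restriction of a superfield to it. The
chain rule reads
\begin{align}\label{chain}
 d\widehat Y=d\tau\,\widehat{\dot Y}+d\lambda^a\,\widehat{D_aY}\,,\qquad
 d\tau\equiv dt-i\lambda^ad\lambda^a\,.
\end{align}

\topic{The Seed Action on a Curve}

For every curve we have
\begin{align}\label{ecto}
 S_0=\int\left(d\tau\,\widehat L_0+d\lambda^a\,\widehat k_a\right).
\end{align}
This is clear for $\lambda=0$, so it suffices to show that the right side does
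not depend on $\lambda$. Let $u=i\,\delta\lambda^a\lambda^a$. Then
$\delta\widehat Y=u\widehat{\dot Y}+\delta\lambda^a\widehat{D_aY}$ and
$\delta\dot\tau=\dot u-2i\,\delta\lambda^a\dot\lambda^a$. After integrating
$\dot u$ and $\delta\dot\lambda$ by parts, the variation of the right side is
\begin{align}
 \int dt\left[(\dot\tau\,\delta\lambda^a-u\dot\lambda^a)(D_aL_0-\dot k_a)
 -\delta\lambda^a\dot\lambda^b\,(D_ak_b+D_bk_a+2i\delta_{ab}L_0)
 \right]_{\theta=\lambda}.
\end{align}
It vanishes by (\ref{closed1}) and (\ref{closed2}).

\topic{The Invariant Delta Function}

Let $B_a$ be any $\cN$ odd superfields for which $D_aB_b$ is invertible. The
equation $B_b(t,\lambda)=0$ has the form
$B_b+\lambda^aD_aB_b+O(\lambda^2)=0$. Its iterative solution terminates by
nilpotency, and gives a unique curve
\begin{align}\label{ideal}
 \lambda^a=B_b\,W^{ba}\,.
\end{align}
Here $W$ is an invertible even matrix of local functions. We claim that
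\begin{align}\label{delta}
 \Delta[B]=\dot\tau\,(\theta^1-\lambda^1)\cdots(\theta^\cN-\lambda^\cN)\,,
 \qquad\text{so that}\qquad
 \int dt\,d^\cN\theta\,\Delta[B]\,Y=\int d\tau\,\widehat Y\,.
\end{align}

To see this, write $B_b=(\theta-\lambda)^c\,m_{cb}$. The numerator of
$\Delta[B]$ is $\det m\,\prod_a(\theta^a-\lambda^a)$. The denominator is
therefore needed only on the curve, where
$D_aB_b=(\delta^{ac}+i\lambda^a\dot\lambda^c)\,m_{cb}$. Because $\lambda$ is
odd, the $k$-th power of the matrix $i\lambda^a\dot\lambda^c$ has trace
$-(\dot\tau-1)^k$. Hence
$\det(\delta^{ac}+i\lambda^a\dot\lambda^c)=\dot\tau^{-1}$, which proves
(\ref{delta}).

In particular, $\Delta[B]$ depends only on the zero locus of $B$, and
$\Delta[B]B_a=0$.

\subsection{Component Form of the Deformed Action}\label{sec:equiv}

Let $P_i$ be unconstrained real superfields with lowest components $p_i$. Phase
space functions now become superfields when evaluated on $(x,P,\psi)$. Let $F$
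be any even function on $M$ with $\{F,Q_a\}=0$, such as a function of $H$ and
$J$. The action (\ref{action}) is then invariant under the undeformed
off-shell supersymmetry.

We call a configuration \emph{regular} if $F$ is smooth there and
\begin{align}\label{regular}
 H>0\,,\qquad F>0\,,\qquad \det\left(D_aQ_b\right)\neq0\,.
\end{align}
These are open conditions on the bodies of $(x,\dot x,p,y)$. By \ref{II}, they
hold near any compact segment of a positive-energy seed trajectory if $F$ is
close to $H$. For the $\cN=2$ oscillator we will verify them at every coupling.

Let $\lambda$ be the curve on which $Q_a(x,P,\psi)$ vanishes. Then $\widehat z$
takes values in
\begin{align}
 M'=\{z\in M:\ H>0,\ Q_a=0\}\,.
\end{align}
By (\ref{delta}), $S_F$ depends on $P$ only through $\widehat p=\widehat P$.
The values of $P$ away from the curve are pure gauge.

We now write the seed action on this same curve. Equations (\ref{ecto}),
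(\ref{delta}) and (\ref{square}) give
\begin{align}
 S_F=\int\left[d\tau\left(P\cdot\dot x+\tfrac i2\psi\cdot\dot\psi
 +\tfrac12y^2-F\right)_{\theta=\lambda}+d\lambda^a\,\widehat k_a\right].
\end{align}
By (\ref{chain}), the first two terms equal
\begin{align}
 \vartheta(\widehat z)-d\lambda^a
 \left(P\cdot D_ax-\tfrac i2\psi\cdot D_a\psi\right)_{\theta=\lambda}.
\end{align}
According to (\ref{key}), the explicit $d\lambda^a$ terms add up to
$-i\,d\lambda^aQ_a(\widehat z)$. This vanishes by the definition of the curve.
We are left with the exact off-shell formula
\begin{align}\label{curveaction}
 S_F=\int\left[\vartheta(\widehat z)
 +\left(\tfrac12\widehat y^{\,2}-F(\widehat z)\right)
 (dt-i\lambda^ad\lambda^a)\right],\qquad \widehat z\in M'\,.
\end{align}

The map $(\phi,\widehat p)\mapsto(\widehat z,\widehat y,\lambda)$ is local and
invertible. Given its image, one recovers $\phi$ by iterating
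$\phi=\widehat\phi-(e^{\theta^aD_a}-1)\phi\,|_{\theta=\lambda}$. Each step
gains a power of $\lambda$ or its derivatives, so the iteration terminates. The
supercharges of the resulting configuration vanish on $\lambda$, which by
uniqueness is its curve.

It remains to reassemble $M$ from $M'$ and $\lambda$. Where $H>0$, the
functions $\xi_a=Q_a/\sqrt{2H}$ obey $\{\xi_a,\xi_b\}=-i\delta_{ab}$. The odd
vector fields $i\{\xi_a,\cdot\}$ therefore anticommute, and act on $\xi_b$ as
$\partial/\partial\xi_a$. Every function on $M'$ has a unique extension which
they annihilate, and these extensions close under the Poisson bracket. Thus
\begin{align}\label{split}
 \{H>0\}\cong M'\times\mathbb R^{0|\cN}\,,\qquad
 \vartheta=\vartheta|_{M'}+\tfrac i2\xi_a\,d\xi_a+\text{exact}\,.
\end{align}
The remainder is exact because it is closed and restricts to zero at $\xi=0$.
The functions $H$, $J$ and $F$ do not depend on $\xi$.

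Let $\tilde z\in M$ be the point with coordinates
$\big(\widehat z,\ \xi=\sqrt{2F(\widehat z)}\,\lambda\big)$, and let
$\tilde y=\sqrt{\dot\tau}\,\widehat y$. Since $\lambda^a\lambda^a=0$, we have
$iF\lambda^ad\lambda^a=\tfrac i2\xi_ad\xi_a$. Then (\ref{curveaction}) becomes
\begin{align}\label{canonical}
 S_F=\int dt\left(\tilde p\cdot\dot{\tilde x}
 +\tfrac i2\tilde\psi\cdot\dot{\tilde\psi}-F(\tilde z)
 +\tfrac12\tilde y^2\right).
\end{align}
This proves \ref{A}. The higher derivatives in the component expansion of
(\ref{action}) introduce no new degrees of freedom, and the auxiliary fields
remain auxiliary.

\subsection{Solution of the Flow Equation}

Take $F$ to be $G$-invariant. A Noether charge is determined, up to a constant
and terms that vanish on-shell, by making the symmetry parameter
time-dependent. This can be done in any set of variables, and we use those of
(\ref{curveaction}).

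Time translations and $G$ have charges $F(\widehat z)$ and $J(\widehat z)$,
where we drop a term $\widehat y^{\,2}\simeq0$. A supertranslation displaces
the curve by $\delta\lambda^a=-\epsilon^a$ and $\delta t=-i\epsilon^a\lambda^a$,
and carries $\widehat z$ and $\widehat y$ with it. For time-dependent
$\epsilon$ this gives $\delta(d\tau)=-2i\,d\epsilon^a\lambda^a$. The deformed
supercharges are therefore
\begin{align}\label{QF}
 Q^F_a=2F(\widehat z)\,\lambda^a=\sqrt{F/H}\;Q_a(\tilde z)\,.
\end{align}

All of these charges are local functions of the original fields. We define the
current superfields by their lowest components,
\begin{align}\label{currents}
 \cE_a|=-\tfrac12Q^F_a\,,\qquad \cH|=F(\widehat z)\,,\qquad
 \cJ|=J(\widehat z)\,.
\end{align}
On-shell, $\lambda$ is constant and
\begin{align}\label{onshell}
 D_a\cH\simeq0\,,\qquad D_a\cJ\simeq0\,,\qquad
 \cE_a\simeq\cH\,(\theta^a-\lambda^a)\,.
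\end{align}
Equation (\ref{delta}) then gives
$\int d^\cN\theta\,\Delta[\cE]f(\cH,\cJ)\simeq f(E,J)$, where $E$ and $J$ are
the full deformed charges. So (\ref{flow}) is a supersymmetric form of
$\partial_\gamma L=f(E,J)$ to all orders in the fermions.

Next we evaluate the operator off-shell. By (\ref{ideal}), $\lambda$ is an
invertible matrix times $Q$. Consequently $\widehat z-z$ is a linear
combination of the $Q_a$ with local coefficients. Algebraic relations between
lowest components also hold between the superfields. Hence $\cE_a$ and $Q_a$
have the same zero locus, and $\cH-F$ and $\cJ-J$ are linear combinations of
the $Q_a$. It follows that
\begin{align}
 \Delta[\cE]\,f(\cH,\cJ)=\Delta[Q]\,f(F,J)\,.
\end{align}

The only $\gamma$-dependence in (\ref{action}) is through $F$, so
$\partial_\gamma\cA=-\Delta[Q]\,\partial_\gamma F$. For any $G$-invariant $f$,
the flow (\ref{flow}) is therefore satisfied identically when
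\begin{align}\label{ode}
 \partial_\gamma F=-f(F,J)\,,\qquad F|_{\gamma=0}=H\,.
\end{align}
At $\gamma=0$, (\ref{canonical}) is the canonical form of the seed. This
proves \ref{B}. The argument also allows $f$ to depend on $\gamma$.

For the root-$\TT$-like flow, write $\rho=\sqrt{H^2-J^2}$, $c=\cosh\gamma$ and
$s=\sinh\gamma$. The solution has the same form as in the bosonic theory
\cite{GS,FG,FGI}:
\begin{align}\label{Froot}
 F=cH-s\rho\,,\qquad F^2-J^2=(c\rho-sH)^2=(\partial_\gamma F)^2\,.
\end{align}
It solves (\ref{ode}), with the positive root, on the domain
\begin{align}\label{domain}
 \rho>0\,,\qquad c\rho-sH>0\,.
\end{align}
Similarly, $F=\big(1-\sqrt{1-8\gamma H}\big)/4\gamma$ solves (\ref{ode}) for
$f=-E^2/(\tfrac12-2\gamma E)$. This is the $\TT$-like flow of \cite{Gross1},
which was written in superspace for $\cN\le2$ in \cite{EFSS}.

\subsection{Eliminating the Momentum Superfield}

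Suppose that $F_{pp}=\partial^2F/\partial p\,\partial p$ is invertible. Let
$p_F(x,\dot x,\psi)$ be a branch of the solution of $\dot x=\partial_pF$, and
define the component Lagrangian
\begin{align}
 L_F=p_F\cdot\dot x+\tfrac i2\psi\cdot\dot\psi+\tfrac12y^2-F(x,p_F,\psi)\,.
\end{align}
Substituting $P=p_F$ into (\ref{action}) and using (\ref{square}) gives
\begin{align}\label{reduced}
 S_F^{\rm red}=S_0+\int dt\,d^\cN\theta\;
 \Delta\big[Q(x,p_F,\psi)\big]\,(L_F-L_0)\,.
\end{align}
This involves only the original superfields, and it equals $S_0$ when $F=H$.
The substitution needs justification, because varying $P$ also moves the curve.

Let $C=\widehat{\dot x}-\partial_pF(\widehat z)$. At fixed $\phi$, $C(t)$ is a
function of $\widehat p(t)$ whose Jacobian has body $-F_{pp}$. We may therefore
use $(\phi,C)$ as variables, and $S^{\rm red}_F=S_F|_{C=0}$.

Let $e=\dot{\tilde z}-\{\tilde z,F\}$ denote the equations of motion of
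(\ref{canonical}). The Hamiltonian flow of $F$ commutes with the projection
$\tilde z\mapsto\widehat z$ and preserves $\lambda$. Hence $\dot\lambda$ and
$d\widehat x/dt-\partial_pF(\widehat z)$ are linear in $e$. Since
$\widehat x-\tilde x$ is at least quadratic in fermions, (\ref{chain}) gives
\begin{align}\label{Ce}
 \dot\tau\,C=\frac{d\widehat x}{dt}-\dot\lambda^a\widehat{D_ax}
 -(1-i\lambda^a\dot\lambda^a)\,\partial_pF
 =e^x+(\text{nilpotent})\cdot e\,.
\end{align}
Every solution of $S_F$ thus has $C=0$, and is a solution of $S_F^{\rm red}$.

Conversely, at a solution of $S_F^{\rm red}$ every variation obeys
$\delta S_F=\int dt\,\nu\cdot\delta C$, with $\nu=\delta S_F/\delta C$. Fix a
test function $\sigma_i(t)$. By (\ref{canonical}) and (\ref{Ce}), there is a
variation of $\tilde z$ for which $\delta S_F=\int d\tau\,\sigma\cdot C=0$. It
is $\delta\tilde p=\sigma$ plus terms with nilpotent coefficients. Under it,
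$\delta C=(-F_{pp}+\mathcal O)\sigma$, where $\mathcal O$ is a differential
operator with nilpotent coefficients. As $\sigma$ is arbitrary,
$\nu=F_{pp}^{-1}\mathcal O^\dagger\nu$, and iterating gives $\nu=0$.

The two actions therefore have the same solutions. Their Noether charges, and
their $\gamma$-derivatives, differ by terms proportional to
$\delta S_F/\delta\widehat p$, which vanish on-shell. This proves \ref{C}.

\section{Manifestly Supersymmetric ModMax Oscillators}\label{sec:osc}

\subsection{The $\cN=2$ Oscillator}

We adopt the complex conventions of \cite{FG}, in which
$D=\partial_\theta-i\tb\partial_t$, $\Db=\partial_\tb-i\theta\partial_t$ and
$\int d\tb\,d\theta\,\theta\tb=1$. The seed consists of $N\geq2$ real
superfields $X=x+\theta\psi-\tb\bar\psi+\theta\tb\,b$, with
\begin{align}
 \cA_0=\tfrac12\left(\bar\Psi\cdot\Psi+X\cdot X\right),\qquad
 \Psi=DX\,,\qquad\bar\Psi=-\Db X\,.
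\end{align}
Here $y=b+x$. Up to the normalization of $Q$, which drops out of $\Delta$, the
charges are
\begin{gather}
 H=\tfrac12(P\cdot P+X\cdot X)+\bar\Psi\cdot\Psi\,,\qquad
 Q=(X-iP)\cdot\Psi\,,\nonumber\\
 J_{nm}=X_nP_m-X_mP_n-i(\bar\Psi_n\Psi_m-\bar\Psi_m\Psi_n)\,,\qquad
 J^2=\sum_{n<m}J_{nm}^2\,.
\end{gather}
The exact supersymmetric ModMax oscillator is
\begin{align}\label{N2}
 \cA_\gamma=\cA_0+\frac{\bar QQ}{D\bar Q\,\Db Q-DQ\,\Db\bar Q}
 \left[(1-c)H+s\sqrt{H^2-J^2}-\tfrac12|P-\dot X|^2\right].
\end{align}
Without fermions, its Hamiltonian (\ref{Froot}) is that of (\ref{mmosc}).

For every real $\gamma$, all trajectories in the domain (\ref{domain}) are
regular. Indeed, $F\geq e^{-|\gamma|}H>0$. The determinant in (\ref{N2}) has
body $|(x-ip)\cdot(x+i\dot x)|^2$ at $y=0$, so it suffices to show that
$x^2+p\cdot\dot x>0$. Since $\rho^2=\tfrac14(p^2-x^2)^2+(x\cdot p)^2$, we may
set $p^2-x^2=2\rho\cos\alpha$. Then $\dot x=\partial_pF$ gives
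\begin{align}
 x^2+p\cdot\dot x=H(1+c-s\cos\alpha)+\rho\big((c-1)\cos\alpha-s\big)\,.
\end{align}
This is linear in $\rho\in[0,H]$ and positive at $\rho=0$. At $\rho=H$ it
equals $H[1+e^{-\gamma}-(1-e^{-\gamma})\cos\alpha]$, which is also positive.

The eigenvalues of $F_{pp}$ are $c-s\cos\alpha$, with multiplicity $N-1$, and
$(c\rho-sH)/\rho$. Hence $P$ can be eliminated throughout (\ref{domain}).

\subsection{Comparison with the Ferko--Gupta Operator}

The operator of \cite{FG} is built from odd currents $\cE$ and $K_{nm}$. We
normalize them by $\Db\cE\simeq i\cH$ and $\Db K_{nm}\simeq-i\cJ_{nm}$. The
operator is
\begin{align}\label{RFG}
 \cR^{\rm FG}=\frac{\bar\cE\cE-\kappa\,\bar K\cdot K}
 {\sqrt{D\bar\cE\,\Db\cE-\kappa\,D\bar K\cdot\Db K}}\,,
\end{align}
where the dot is a sum over $n<m$. The constant $\kappa$ records the
normalization of this sum, and $\kappa=1$ reproduces (\ref{bosflow}).

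Take $\cE$ to be the complex combination of our currents (\ref{currents}) for
which $\cE\simeq i\cH(\tb-\bar\lambda)$, and choose
\begin{align}\label{improved}
 K_{nm}=-\cE\,\cJ_{nm}/\cH\,.
\end{align}
Any other current with the same normalization differs from ours by a superfield
$Y$ with $\Db Y\simeq0$. Then $Y\simeq\Db(\cE Y/i\cH)$, so the difference is an
improvement term. With the choice (\ref{improved}) and $\kappa=1$,
\begin{align}
 \cR^{\rm FG}\simeq\frac{\bar\cE\cE}{\cH^2}\sqrt{\cH^2-\cJ^2}
 \simeq\Delta[\cE]\sqrt{\cH^2-\cJ^2}\,.
\end{align}
Thus (\ref{action}) solves the flow of \cite{FG}, with improved currents,
on-shell and to all orders for every $\cN=2$ seed in our class.

Ferko and Gupta instead use the unimproved Noether currents, and conjecture
that
\begin{align}\label{conj}
 \cA^{\rm FG}_\gamma=\cosh\gamma\,\cA_0+\sinh\gamma\,\cR^{\rm FG}[\cA_0]
\end{align}
solves the flow once $b=-x$ is imposed. Appendix \ref{app} disproves this. It
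also shows that the unimproved operator differs from $\sqrt{E^2-J^2}$ by a
fermion bilinear with non-zero time average.

\subsection{Other Amounts of Supersymmetry}

\topic{Arbitrary $\cN$}

For every $\cN$ there are real square matrices, of some size $\ell$, which
satisfy $\Gamma_a\Gamma_b^T+\Gamma_b\Gamma_a^T=2\delta_{ab}$ \cite{GR}. They
define a scalar multiplet and a Fermi multiplet,
\begin{align}
 D_ax=i\Gamma_a\psi\,,\quad D_a\psi=-\Gamma_a^T\dot x\,,\qquad
 D_a\chi=\Gamma_a^Tb\,,\quad D_ab=-i\Gamma_a\dot\chi\,.
\end{align}
Take $N$ copies of each, rotated by $G=SO(N)$, with
\begin{align}
 L_0=\tfrac12\dot x^2+\tfrac12b^2+x\cdot b
 +\tfrac i2(\psi\cdot\dot\psi+\chi\cdot\dot\chi)+i\psi\cdot\chi\,.
\end{align}
This seed obeys \ref{I}--\ref{III}, with $y=b+x$ and
\begin{align}
 H=\tfrac12(p^2+x^2)-i\psi\cdot\chi\,,\qquad
 Q_a=p\cdot\Gamma_a\psi+x\cdot\Gamma_a\chi\,.
\end{align}
Equations (\ref{action}) and (\ref{Froot}) give its exact root-$\TT$-like
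deformation, an oscillator with $\ell N$ bosons and $\cN$ manifest
supersymmetries. For $\cN=\ell=1$ the bosonic sector is precisely
(\ref{mmosc}). The Fermi multiplet supplies the potential, so the explicit
$\theta$-dependence met in \cite{FG} is not needed.

\topic{$\cN=4$ with Two Bosons}

The construction extends to R-symmetries. If $\{J,Q_a\}$ is a constant linear
combination of supercharges, then in the coordinates (\ref{split}) we have
$J=J'+O(\xi^2)$, where $J'=J|_{M'}$ commutes with $Q_a$. The action
(\ref{action}) depends only on $F|_{M'}$, so \ref{A} holds with Hamiltonian
$F(H,J')$. The Noether charge of (\ref{curveaction}) is now
$J(\widehat z)+O(\lambda^2)$. The extra term is annihilated by $\Delta[Q]$, so
\ref{B} is unchanged.

For example, reduce the Wess--Zumino model with one chiral superfield and
superpotential $\tfrac12\Phi^2$ to one dimension. Its complex scalar is a
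planar oscillator, and rotations of the plane form an R-symmetry. Equations
(\ref{action}) and (\ref{Froot}) then give an off-shell $\cN=4$ extension of
the original model of \cite{GS}, with no additional propagating bosons.

\section{Conclusion}\label{sec:concl}

We have reduced the superspace flow (\ref{flow}), for any number of
supersymmetries, to the ordinary differential equation (\ref{ode}). The
resulting action is explicit, and it is equivalent off-shell to the seed with
$H$ replaced by $F(H,J)$. Our results are classical and exclude the locus
$H=0$, where the Goldstino curve is not defined. We close with two open
questions.

\topic{Quantization}

Equations (\ref{canonical}) and (\ref{QF}) are suited to the operator
prescription of \cite{Gross2,FGI}. For (\ref{N2}) with $N=2$, it gives the
levels $c\,(n_++n_-)-2s\sqrt{n_+n_-}$, where $n_\pm$ counts the bosonic and
fermionic quanta of angular momentum $\pm1$. Deriving this spectrum from a
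superspace path integral would require the Jacobian of our change of variables,
and a treatment of the singular loci.

\topic{Gauge Fields and Higher Dimensions}

Assumption \ref{I} excludes gauged models, whose supercharges close only on the
Gauss constraint. It would be useful to extend (\ref{action}) to that case.
Field theories pose a harder problem, since the splitting (\ref{split}) uses
integrated supercharges and would not be local in space.

\appendix

\section{Failure of the Conjectured $\cN=2$ Solution}\label{app}

We test (\ref{conj}) on one periodic configuration, keeping $\kappa$ arbitrary.
Let $U=\Db DX$ and $\bar U=-D\Db X$. For a Lagrangian
$\cA(X,\Psi,\bar\Psi,U,\bar U)$, the on-shell variation used in \cite{FG} is
$\delta\cA\simeq\Db\,\cC(\delta X)+\text{c.c.}$, with
\begin{align}\label{Cdef}
 \cC(\delta X)=-\delta X\cdot\left(\frac{\partial\cA}{\partial\bar\Psi}
 +D\frac{\partial\cA}{\partial\bar U}\right)
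 +\frac{\partial\cA}{\partial U}\cdot D\delta X\,.
\end{align}
The unimproved currents are
\begin{align}
 \cE=2\,\cC(\dot X)-iD\cA\,,\qquad K\equiv K_{12}=-2\,\cC(v)\,,\qquad
 v=(-X_2,X_1,0,\dots,0)\,.
\end{align}
For the seed they are
\begin{gather}
 \cE_0=-\tfrac i2(U+2X)\cdot\Psi\,,\qquad K_0=v\cdot\Psi\,,\nonumber\\
 \varepsilon\equiv-i\Db\cE_0=\bar\Psi\cdot\Psi-\tfrac12(U+2X)\cdot U\,.
\end{gather}

Write $\cR_0=\cR^{\rm FG}[\cA_0]$. The currents are linear in $\cA$. Those of
(\ref{conj}) are therefore $\cE_0+\gamma\cE'+O(\gamma^2)$ and
$K_0+\gamma K'+O(\gamma^2)$, where $\cE'$ and $K'$ are computed from $\cR_0$.
Let $\cR'$ be the induced first-order change in (\ref{RFG}). Then
\begin{align}\label{defect}
 \partial_\gamma\cA^{\rm FG}_\gamma-\cR^{\rm FG}[\cA^{\rm FG}_\gamma]
 =\gamma\,(\cA_0-\cR')+O(\gamma^2)\,.
\end{align}

\topic{The Test Configuration}

We take a radial orbit carrying one transverse fermion,
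\begin{align}
 X_1=x\,(1-\theta\tb)\,,\quad X_2=\theta\eta-\tb\bar\eta\,,\qquad
 x=\sqrt{2E}\cos t\,,\quad \eta=\eta_0e^{-it}\,,
\end{align}
with all other $X_i$ zero. This solves the seed equations $U=-X-i\dot X$ and
$\dot\Psi=-i\Psi$. In particular it obeys $b=-x$. Let $n=\bar\eta\eta$ and
$H=E+n$, and note that $n\eta=n\bar\eta=0$. One finds
\begin{gather}
 \Psi_1=-\tb(x+i\dot x)\,,\qquad \Psi_2=(1+\theta\tb)\eta\,,\qquad
 v\cdot\dot X=(\dot x-ix)\tb\bar\eta-(\dot x+ix)\theta\eta\,,\nonumber\\
 \cE_0=i\tb H\,,\qquad K_0=\big(x-(x+i\dot x)\theta\tb\big)\eta\,,\qquad
 \Db K_0=0\,.
\end{gather}
The other components $K_{nm}$ vanish at $\gamma=0$. They enter (\ref{RFG})
quadratically, so they do not affect our calculation. We have
\begin{align}\label{Mdef}
 \mu\equiv\frac{\cR_0}{2H}=\tfrac12\theta\tb-m\,,\qquad
 m=\frac{\kappa\bar K_0K_0}{2H^2}=\frac{\kappa nx^2}{2E^2}(1-2\theta\tb)\,.
\end{align}
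The top component of $\cR_0$ is $H+2\kappa nx^2/E$, with time average
$H+2\kappa n$. But this solution has energy $H$ and zero angular momentum, and
$n$ can be varied at fixed $H$. For $\kappa\neq0$, the unimproved operator is
thus not a function of these charges, even up to a total derivative.

\topic{First-Order Currents}

Because $\Db K_0=0$, the first variation of $\cR_0$ about this configuration is
\begin{align}
 \delta\cR_0=H^{-1}\delta\left(\bar\cE_0\cE_0-\kappa\bar K_0K_0\right)
 -\mu\,(\delta\varepsilon+\delta\bar\varepsilon)\,.
\end{align}
The required derivatives are
\begin{gather}
 \frac{\partial\cR_0}{\partial U}=-\tfrac12\theta\Psi-i\mu\dot X\,,\qquad
 \frac{\partial\cR_0}{\partial\bar U}=-\tfrac12\bar\Psi\tb+i\mu\dot X\,,
 \nonumber\\
 \frac{\partial\cR_0}{\partial\bar\Psi}
 =-\tfrac12(X+i\dot X)\tb-\frac{\kappa}{H}vK_0-2\mu\Psi\,.
\end{gather}
Inserting them into (\ref{Cdef}) gives
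\begin{align}\label{C1}
 \cC'(\delta X)=\delta X\cdot\Big[\big(\tfrac i2\tb+iDm\big)\dot X+\mu\Psi
 +\frac\kappa HvK_0\Big]
 -\big(\tfrac12\theta\Psi+i\mu\dot X\big)\cdot D\delta X\,.
\end{align}

For $\delta X=v$, terms containing $m$ are cubic in $\eta,\bar\eta$ and vanish.
The four terms without $\kappa$ are, in order, $\theta\tb\eta$ times
$\tfrac12(i\dot x-x)$, $\tfrac12x$, $-(x+i\dot x)$ and $\tfrac i2\dot x$. Their
sum is $-x\theta\tb\eta$, so
\begin{align}
 K'=2\Big(\theta\tb-\frac{\kappa x^2}{E}(1-2\theta\tb)\Big)K_0\,.
\end{align}
For $\delta X=\dot X$, we use $\dot\Psi=-i\Psi$ and $\Psi\cdot\Psi=0$ to get
\begin{align}
 \cE'=i\tb\,(\dot X\cdot\dot X-H)+2i\,Dm\,(\dot X\cdot\dot X+H)
 +\frac{2\kappa}{H}(v\cdot\dot X)K_0\,.
\end{align}

The first-order change in the denominator of (\ref{RFG}) is
$h=\mathrm{Re}(-i\Db\cE')$. At $\eta=0$ this superfield is $\dot x^2-E$, with
no $\theta$-dependence. Its full lowest component is
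\begin{align}
 h|=\dot x^2-H-\frac{2\kappa nx^2(\dot x^2+E)}{E^2}-\frac{2\kappa nx^2}{E}\,.
\end{align}

\topic{The Discrepancy}

The change in the operator is
\begin{align}
 \cR'=\frac{\bar\cE'\cE_0+\bar\cE_0\cE'}{H}
 -\kappa\,\frac{\bar K'K_0+\bar K_0K'}{H}-2\mu h\,.
\end{align}
The top components of these three terms, signs included, are
\begin{align}
 2h|\,,\qquad
 -\frac{4\kappa n}{E}\Big(x^2+\frac{4\kappa x^4}{E}\Big)\,,\qquad
 -h|-\frac{2\kappa nx^2(\dot x^2-E)}{E^2}\,.
\end{align}
Adding them gives
\begin{align}
 \int d\tb\,d\theta\,\cR'=\dot x^2-E
 -n\left(1+\frac{6\kappa x^2}{E}+\frac{4\kappa x^2\dot x^2}{E^2}
 +\frac{16\kappa^2x^4}{E^2}\right).
\end{align}
The averages over a period are $\langle x^2\rangle=\langle\dot x^2\rangle=E$,
$\langle x^2\dot x^2\rangle=\tfrac12E^2$ and $\langle x^4\rangle=\tfrac32E^2$.
The quadratic action $\int\cA_0$ vanishes on a periodic solution. Integrating
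(\ref{defect}), we obtain\footnote{In the formula for the angular momentum
superfield printed in \cite{FG}, the indices of the $\partial\cA/\partial U$
term are transposed relative to the variation from which it is derived. Using
that formula literally reverses the last two terms of (\ref{C1}) in $K'$. The
polynomial in (\ref{final}) then becomes $1+24\kappa^2$, and the conclusion is
the same.}
\begin{align}\label{final}
 \int_0^{2\pi}\!dt\int d\tb\,d\theta
 \left(\partial_\gamma\cA^{\rm FG}_\gamma
 -\cR^{\rm FG}[\cA^{\rm FG}_\gamma]\right)
 =2\pi\gamma\,(1+8\kappa+24\kappa^2)\,\bar\eta_0\eta_0+O(\gamma^2)\,.
\end{align}
The polynomial has no real zero. The coefficient of $\gamma$ in (\ref{defect})
is therefore not a total derivative, even modulo all of the seed equations of
motion. Hence the $O(\gamma^2)$ term of (\ref{conj}) does not solve the flow,
which proves \ref{D}.

\begin{thebibliography}{99}
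\bibitem{Zam} A.~B.~Zamolodchikov, ``Expectation value of composite field
$T\bar T$ in two-dimensional quantum field theory,'' hep-th/0401146.
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, ``On space of integrable
quantum field theories,'' arXiv:1608.05499.
\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo,
``$T\bar T$-deformed 2D quantum field theories,'' arXiv:1608.05534.
\bibitem{FSST} C.~Ferko, A.~Sfondrini, L.~Smith and
G.~Tartaglino-Mazzucchelli, ``Root-$T\bar T$ deformations in two-dimensional
quantum field theories,'' arXiv:2206.10515.
\bibitem{BBMM} H.~Babaei-Aghbolagh, K.~Babaei Velni, D.~Mahdavian Yekta and
H.~Mohammadzadeh, ``Emergence of non-linear electrodynamic theories from
$T\bar T$-like deformations,'' arXiv:2202.11156.
\bibitem{ModMax} I.~Bandos, K.~Lechner, D.~Sorokin and P.~K.~Townsend, ``A
non-linear duality-invariant conformal extension of Maxwell's equations,''
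arXiv:2007.09092.
\bibitem{GS} J.~A.~Garc\'ia and R.~A.~S\'anchez-Isidro,
``$\sqrt{T\bar T}$-deformed oscillator inspired by ModMax,'' arXiv:2209.06296.
\bibitem{FGI} C.~Ferko, A.~Gupta and E.~Iyer, ``Quantization of the ModMax
oscillator,'' arXiv:2310.06015.
\bibitem{Gross1} D.~J.~Gross, J.~Kruthoff, A.~Rolph and E.~Shaghoulian,
``$T\bar T$ in AdS$_2$ and quantum mechanics,'' arXiv:1907.04873.
\bibitem{Gross2} D.~J.~Gross, J.~Kruthoff, A.~Rolph and E.~Shaghoulian,
``Hamiltonian deformations in quantum mechanics, $T\bar T$, and SYK,''
arXiv:1912.06132.
\bibitem{FG} C.~Ferko and A.~Gupta, ``ModMax oscillators and
root-$T\bar T$-like flows in supersymmetric quantum mechanics,''
arXiv:2306.14575.
\bibitem{EFSS} S.~Ebert, C.~Ferko, H.-Y.~Sun and Z.~Sun, ``$T\bar T$
deformations of supersymmetric quantum mechanics,'' arXiv:2204.05897.
\bibitem{Dav} A.~Davgadorj, ``An off-shell supercurrent flow for $\cN=2$ ModMax
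electrodynamics,'' arXiv:2612.24623.
\bibitem{IK} E.~Ivanov and A.~Kapustnikov, ``General relationship between
linear and nonlinear realisations of supersymmetry,'' J.\ Phys.\ A {\bf 11}
(1978) 2375.
\bibitem{brane1} I.~Bandos, L.~Martucci, D.~Sorokin and M.~Tonin, ``Brane
induced supersymmetry breaking and de Sitter supergravity,'' arXiv:1511.03024.
\bibitem{brane2} I.~Bandos, M.~Heller, S.~M.~Kuzenko, L.~Martucci and
D.~Sorokin, ``The Goldstino brane, the constrained superfields and matter in
$\cN=1$ supergravity,'' arXiv:1608.05908.
\bibitem{CFTV} N.~Cribiori, F.~Farakos, M.~Tournoy and A.~Van Proeyen,
``Fayet-Iliopoulos terms in supergravity without gauged R-symmetry,''
arXiv:1712.08601.
\bibitem{BLST} I.~Bandos, K.~Lechner, D.~Sorokin and P.~K.~Townsend, ``ModMax
meets Susy,'' arXiv:2106.07547.
\bibitem{ecto} S.~J.~Gates, M.~T.~Grisaru, M.~E.~Knutt-Wehlau and W.~Siegel,
``Component actions from curved superspace: normal coordinates and ectoplasm,''
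hep-th/9711151.
\bibitem{KKN} E.~Khastyan, S.~Krivonos and A.~Nersessian, ``Euler top and
freedom in supersymmetrization of one-dimensional mechanics,''
arXiv:2204.12975.
\bibitem{GR} S.~J.~Gates and L.~Rana, ``A theory of spinning particles for
large $N$-extended supersymmetry,'' hep-th/9504025.
\end{thebibliography}

\end{document}
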